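\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sx}{\mathsf x}
\newcommand{\sv}{\mathsf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
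\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Affine cellularity of KLR algebras beyond finite type]{Affine cellularity of Khovanov-Lauda-Rouquier algebras beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleshchev, Loubert and Miemietz conjectured that every Khovanov-Lauda-Rouquier algebra is graded affine cellular. We disprove this: in types $D_n^{(1)}$ and $E_n^{(1)}$ the algebra $R_\delta$ is not affine cellular over any field, even as an ungraded algebra. We also show that the conjecture holds for a connected symmetrizable Cartan type, with all choices of parameters, if and only if the type is finite or $A_n^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Cartan types whose Khovanov-Lauda-Rouquier (KLR) algebras $R_\al$ are affine cellular in the sense of Koenig and Xi \cite{KX}. Kleshchev, Loubert and Miemietz \cite{KLM} proved graded affine cellularity in type $A_\infty$, and conjectured it for all KLR algebras \cite[Conjecture (i)]{KLM}. Kleshchev and Loubert \cite{KLo} proved the conjecture in all finite types.

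In affine types, Mathas and Tubbenhauer \cite{MT1,MT2} constructed homogeneous affine (sandwich) cellular bases in types $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$, for particular parameters and under axioms of their own. Stratifications with noncommutative strata are known in symmetric affine types \cite{McN,KM}; see also \cite{MM}. The companion conjecture of \cite{KLM} on cyclotomic quotients is known to fail, because zigzag algebras of types $D$ and $E$ are not cellular \cite{ET,MT3}. This does not decide the question for $R_\al$, since cell chains need not descend to quotients.

We use the definition of \cite{KX,KLM}, written in terms of matrices. Let $R$ be a $k$-algebra with a $k$-linear anti-involution $\tau$. A $\tau$-stable ideal $J$ is an \emph{affine cell ideal} if there are a finitely generated commutative $k$-algebra $B$ with an involution, a homomorphism $\rho:R\to\Mat_n(B)$, and a $k$-linear identification $J=\Mat_n(B)$ under which
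\begin{equation}\label{ECell}
a\cdot x=\rho(a)x,\qquad x\cdot a=x\rho(\tau a)^T\qquad(a\in R,\ x\in J),
\end{equation}
and $\tau$ is transposition followed by the involution of $B$. Thus $J\cong\De\otimes_B\De^\tau$ for $\De=B^n$. The algebra $R$ is \emph{affine cellular} if it has a finite chain of ideals $0=J_0\subset J_1\subset\dots\subset R$, with $\tau$-stable $k$-linear splittings, such that each $J_m/J_{m-1}$ is an affine cell ideal of $R/J_{m-1}$. It is \emph{graded affine cellular} if all of these data are homogeneous.

Let $k$ be an algebraically closed field. Let $(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, with $d_ia_{ij}=d_ja_{ji}$ for coprime positive integers $d_i$. The algebra $R_\al$ depends on \emph{parameters}, which are polynomials
\begin{equation}\label{EQ}
Q_{ij}(u,v)=Q_{ji}(v,u)=\gamma_{ij}\prod_{h}(u^{p_{ij}}-\la_hv^{p_{ji}})\qquad(i\neq j)
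\end{equation}
with $\gamma_{ij},\la_h\in k^\times$. The product has $g_{ij}:=\gcd(a_{ij},a_{ji})$ factors, and $p_{ij}:=-a_{ij}/g_{ij}$. Let $\Ga$ be the graph on $I$ with one edge $h$ for each factor. We call the parameters \emph{generic} if $\Ga$ is a tree or the $\la_h$ are multiplicatively independent. In particular, all parameters are generic in every affine type other than $A_n^{(1)}$.

\vspace{2mm}
\noindent{\bf Main Theorem.}
{\em
\begin{enumerate}
\item[{\rm (i)}] In finite type and in type $A_n^{(1)}$, $n\geq1$, the algebra $R_\al$ is graded affine cellular for all $\al$ and all parameters.
\item[{\rm (ii)}] In types $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, the algebra $R_\delta$ of the null root is not affine cellular.
\item[{\rm (iii)}] Suppose that the type is neither finite nor $A_n^{(1)}$, that $\operatorname{char}k$ divides none of the $d_i$, and that the parameters are generic. Then $R_\al$ is not affine cellular for some $\al$.
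\end{enumerate}
Parts {\rm (ii)} and {\rm (iii)} hold for the ungraded algebra and for every anti-involution.
}

\vspace{2mm}
\noindent{\bf Corollary.}
{\em For a connected symmetrizable Cartan type, the KLR algebras are graded affine cellular for all $\al$, all algebraically closed fields and all parameters if and only if the type is finite or $A_n^{(1)}$.}

\vspace{2mm}
The finite type case of (i) is the theorem of \cite{KLo}. In type $A_n^{(1)}$, the new point compared with \cite{MT1} is that the parameters are arbitrary. Affine cellularity survives base change to a field, so (ii) also holds over $\Z$ and over all fields. It applies to every type containing one of the listed diagrams as a full subdiagram.

Part (iii) includes types $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$ in characteristic different from $2$. Hence the affine cellularity asserted for these types in \cite{MT1,MT2} cannot hold in the sense defined above. Our arguments say nothing against the results of those papers on cyclotomic quotients.

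We do not settle every individual algebra. Non-generic parameters in indefinite type, such as $Q_{12}=(u-v)^3$, remain open unless Proposition~\ref{PObs} applies. So do the non-symmetric types in characteristics dividing some $d_i$.

The obstruction is a homological version of the factorization $C=D^TD$ of the Cartan matrix of a cellular algebra \cite{GL}. A cell chain forces a certain Euler form to be a sum of squares of integral linear forms, and these forms must generate the dual lattice. In affine type $ADE$ the Euler form is that of the finite root lattice. Such a decomposition exists for the lattice $A_n$, but not for $D_n$ or $E_n$.

Section~\ref{SPrel} fixes notation. Section~\ref{SEuler} proves the sum of squares formula, and Section~\ref{SLie} computes the Euler form for KLR algebras. Parts (ii) and (iii) are proved in Section~\ref{SObs}, and part (i) in Section~\ref{SA}.

\section{Preliminaries}\label{SPrel}

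\subsection{KLR algebras}
Put $Q_{ii}=0$, and let $\al$ be a sum of $N$ simple roots $\al_i$. We refer to elements of $I$ as \emph{colours}. The algebra $R_\al$ of \cite{KL1,KL2,R} is generated by orthogonal idempotents $e(\bi)$ with sum $1$, indexed by the words $\bi\in I^N$ of weight $\al$, together with $y_1,\dots,y_N$ and $\psi_1,\dots,\psi_{N-1}$. The \emph{dots} $y_r$ commute with each other and with the $e(\bi)$. The other relations are $\psi_re(\bi)=e(s_r\bi)\psi_r$, $\psi_r\psi_s=\psi_s\psi_r$ for $|r-s|>1$, and
\begin{gather*}
(\psi_ry_s-y_{s_r(s)}\psi_r)e(\bi)=\delta_{i_r,i_{r+1}}(\delta_{s,r+1}-\delta_{s,r})e(\bi),\\
\psi_r^2e(\bi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)
=\delta_{i_r,i_{r+2}}\tfrac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}e(\bi).
\end{gather*}
The degrees are $\deg y_re(\bi)=2d_{i_r}$ and $\deg\psi_re(\bi)=-d_{i_r}a_{i_r,i_{r+1}}$.

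Choose a reduced expression for each permutation $w$. Then the elements $\psi_we(\bi)$ form a basis of $R_\al$ over $k[y_1,\dots,y_N]$. The centre $Z$ consists of the polynomials in the dots that are symmetric in each colour, and $R_\al$ is a finite $Z$-module; see \cite[\S2]{KL1} and \cite[\S3.2]{R}.

\subsection{Intertwiners}\label{SSInt}
Put $\varphi_re(\bi)=(\psi_r(y_r-y_{r+1})+1)e(\bi)$ if $i_r=i_{r+1}$, and $\varphi_re(\bi)=\psi_re(\bi)$ otherwise. By \cite[Lemma 1.3.1]{KKK},
\[
\varphi_ry_s=y_{s_r(s)}\varphi_r,\qquad \varphi_r^2e(\bi)=(Q_{i_r,i_{r+1}}(y_r,y_{r+1})+\delta_{i_r,i_{r+1}})e(\bi).
\]

Write $R_{\al_j}=k[x]$, and let $M$ be an $R_{\al-\al_j}$-module. The induction products $M\circ k[x]$ and $k[x]\circ M$ decompose as
\begin{equation}\label{EShuffle}
\bigoplus_{p=0}^{N-1}\psi_{p+1}\cdots\psi_{N-1}(M\otimes k[x])
\quad\text{and}\quad
\bigoplus_{p=0}^{N-1}\psi_p\cdots\psi_1(k[x]\otimes M).
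\end{equation}
By \cite[\S1.3]{KKK} there is a $k[x]$-linear homomorphism, natural in $M$,
\[
\mathsf r:M\circ k[x]\to k[x]\circ M,\qquad m\otimes1\mapsto\varphi_{N-1}\cdots\varphi_1(1\otimes m),
\]
and a similar one in the opposite direction. Both composites are induced by multiplication by $\prod_{r:\,i_r\neq j}Q_{i_r,j}(y_r,x)$. This is a polynomial in $x$ with coefficients in the centre of $R_{\al-\al_j}$ and with invertible leading coefficient. Therefore $\mathsf r$ is injective, and this polynomial kills its cokernel.

\subsection{The contravariant form}
Let $\Theta$ be a finite simple graph with Cartan matrix $(c_{vv'})$, and let $\mathfrak g$ be its Kac-Moody algebra, with generators $e_v,f_v,h_v$. Put $H(u,u')=-(u|\omega u')$, where $\omega$ is the Chevalley involution and the invariant form satisfies $(e_v|f_v)=1$ \cite[\S\S1.3, 2.2]{Kac}. Then
\begin{equation}\label{EH}
H(e_v,e_{v'})=\delta_{vv'},\qquad H(u,[e_v,u'])=H([f_v,u],u').
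\end{equation}

For a word $w=w_1\cdots w_N$ in the vertices of $\Theta$, let
\[
[w]:=[w_N,[\dots,[w_2,w_1]\dots]]
\]
in the free ring on these vertices. We map Lie elements of this ring to $\mathfrak g$ by $v\mapsto e_v$. We write $u\cdot u'$ for the pairing on the free ring in which the words are orthonormal.

\section{A sum of squares formula}\label{SEuler}

In this section we assume that $R=R_\al$ is affine cellular with respect to some anti-involution $\tau$.

Let $z\in Z$. In each layer, \eqref{ECell} gives $\rho(z)x=x\rho(\tau z)^T$ for all $x$. So $\rho(z)=\rho(\tau z)$ is a scalar matrix. It follows that each $B$ is a finite $Z$-algebra. It also follows that $z-\tau z$ is nilpotent, and hence is zero.

Fix a non-constant $z\in Z$, an algebraically closed field $K\supset k$, and an element $z_0\in K$ transcendental over $k$. Put
\[
A:=R\otimes_{k[z]}K,\qquad z\mapsto z_0 .
\]
This base change is flat. So $A$ inherits $\tau$ and a chain of ideals $J_m$ whose layers satisfy \eqref{ECell}, with $B$ replaced by $B\otimes_{k[z]}K$. The algebra $A$ is finite over the finitely generated central $K$-subalgebra $Z\otimes_{k[z]}K$, so its simple modules are finite dimensional. Any $\sigma\in\Aut(K/k(z_0))$ acts semilinearly on $A$, and we write $\sigma M$ for the twist of a module $M$.

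Call an $A$-module \emph{perfect} if it has finite dimension and finite projective dimension. For $X$ perfect and $M$ finite dimensional, put
\[
\langle X,M\rangle:=\sum_r(-1)^r\dim\operatorname{Ext}^r_A(X,M).
\]

\begin{Proposition}\label{PSquares}
There are finite dimensional $A$-modules $D_1,\dots,D_s$, and a finite dimensional module $\De(L)$ for each simple $A$-module $L$, with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\langle X,Y\rangle=\sum_{r}\langle X,D_r\rangle\langle Y,D_r\rangle$ for all perfect $X$ and $Y$.
\item[{\rm (ii)}] The classes $[\De(L)]$ form a basis of the Grothendieck group of finite dimensional $A$-modules. Each $\De(L)$ either is one of the $D_r$, or satisfies $\langle X,\De(L)\rangle=0$ for all perfect $X$.
\item[{\rm (iii)}] Every $\sigma\in\Aut(K/k(z_0))$ permutes the list $D_1,\dots,D_s$ up to isomorphism, and $\sigma\De(L)\cong\De(\sigma L)$.
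\end{enumerate}
\end{Proposition}

\begin{proof}
Consider a layer $J=J_m/J_{m-1}=\Mat_n(B)$ of $A$, with $\De=B^n$. For a maximal ideal $\fp$ of $B$, put $\De(\fp)=\De/\De\fp$. Let $\circledast$ be the duality defined by $\tau$. We begin with the description of the simple modules from \cite{KX}.

Let $G$ be the image under $\rho$ of the identity matrix in $J$. By \eqref{ECell}, $\rho(x)=xG$ for $x\in J$, and $G\rho(a)=\rho(\tau a)^TG$ for $a\in A$. So $G$ defines a homomorphism $G(\fp):\De(\fp)\to\De(\fp)^\circledast$. Its kernel is killed by $J$, and every vector outside the kernel generates $\De(\fp)$. Thus if $G(\fp)\neq0$, then $\De(\fp)$ has a simple head $L(\fp)$. This head is isomorphic to the image of $G(\fp)$, which is the socle $L(\fp)^\circledast$ of $\De(\fp)^\circledast$. Moreover $\fp=\{b\in B\mid (bJ)L(\fp)=0\}$.

Let $L$ be simple, and let $m$ be minimal with $J_mL\neq0$. As a left module, $J$ is a sum of copies of $\De$. So the finite dimensional $B$-module $\Hom_A(\De,L)$ is non-zero, and contains a non-zero element killed by some $\fp$. Hence $L\cong L(\fp)$ for a unique $\fp$, and we put $\De(L)=\De(\fp)$. The other composition factors of $\De(L)$ are killed by $J_m$. By unitriangularity, the $[\De(L)]$ form a basis. We have also shown that every simple module is self-dual.

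Now let $P\to X$ and $P'\to Y$ be finite resolutions by finitely generated projective modules, and write $\chi$ for the Euler characteristic over $K$. Self-duality of the simple modules gives $\chi(P^\tau\otimes_AM)=\langle X,M\rangle$ for all finite dimensional $M$. The complex $F=P^\tau\otimes_A\De$ consists of finitely generated projective $B$-modules. Its homology is killed by the annihilator of $X$ in the centre, and so is finite dimensional. The same holds for $F'=P'^\tau\otimes_A\De$.

The number $\langle X,\De(\fp)\rangle$ is the alternating sum of the ranks of $F$ at $\fp$. It is locally constant in $\fp$, and it vanishes off the finite support of the homology of $F$. It therefore vanishes unless $\fp$ is an isolated point of $\operatorname{Spec}B$. At an isolated point we have $\chi(F'_\fp)=\dim B_\fp\cdot\langle Y,\De(\fp)\rangle$. Filtering the homology of $F'$ by simple $B$-modules, we obtain
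\begin{align*}
\chi(P^\tau\otimes_AJ\otimes_AP')&=\chi(F\otimes_BF')
=\sum_\fp\langle X,\De(\fp)\rangle\,\chi(F'_\fp)\\
&=\sum_{\fp\ \mathrm{isolated}}\dim B_\fp\cdot\langle X,\De(\fp)\rangle\langle Y,\De(\fp)\rangle .
\end{align*}
The left hand sides, summed over all layers, give $\chi(P^\tau\otimes_AP')=\langle X,Y\rangle$.

Let $D_1,\dots,D_s$ be the list of the modules $\De(\fp)$ for all isolated points of all layers, each repeated $\dim B_\fp$ times. Then (i) and (ii) hold. Part (iii) holds because the chain and the maps $\rho$ are defined over $k(z_0)$.
\end{proof}

\section{Modules attached to Lie monomials}\label{SLie}

In this section and the next, $\operatorname{char}k$ divides none of the $d_i$, and the factors of each $Q_{ij}$ are distinct. No cellularity is assumed until Corollary~\ref{CFrame}.

\subsection{The unfurled graph}
Following Webster \cite{W2}, let $\tilde\Ga$ be the graph on $I\times k^\times$ in which $(i,b)$ and $(j,b')$ are joined if $i\neq j$ and $Q_{ij}(b,b')=0$. Since $p_{ij}$ divides $d_j$, these zeros are simple in each variable. So a vertex of colour $i$ has exactly $-a_{ji}$ neighbours of colour $j$. The group $k^\times$ acts on $\tilde\Ga$ by $\zeta(i,b)=(i,\zeta^{d_i}b)$.

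Let $K$ be the algebraic closure of $k(t)$, and call $t^{d_i}b$ the \emph{value} of the vertex $(i,b)$. Fix a finite full subgraph $\Theta\subset\tilde\Ga$. Fix also a sum $\be$ of $N$ vertices of $\Theta$ in which some vertex $v_0=(i_0,b_0)$ occurs exactly once. Let $\al$ be obtained from $\be$ by replacing each $(i,b)$ with $\al_i$.

Let $M$ be a finite dimensional module over $R_\al\otimes_kK$, and let $w$ be a word of weight $\be$ with colours $\bi$. Let $M_w\subseteq e(\bi)M$ be the generalized eigenspace on which each $y_r$ has the value of $w_r$ as its eigenvalue. Put $\ch M=\sum_w(\dim M_w)w$, summing over the words of weight $\be$. We use the same notation for smaller weights.

Consider the monic polynomial whose roots are the values of the vertices of colour $i_0$ in $\be$, with multiplicity. It has a simple non-zero root. So for some $m\geq1$ invertible in $k$, the $m$th elementary symmetric function of these values is non-zero. Call it $z_0$; it lies in $k^\times t^{md_{i_0}}$. Let $z\in Z$ be the $m$th elementary symmetric polynomial in the dots of colour $i_0$, and form $A=R_\al\otimes_{k[z]}K$ as in Section~\ref{SEuler}.

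If $\zeta\in k^\times$ fixes $\be$, then $t\mapsto\zeta t$ fixes $z_0$. It therefore extends to some $\sigma\in\Aut(K/k(z_0))$, and
\begin{equation}\label{ETwist}
\ch(\sigma M)=\zeta\ch M .
\end{equation}

\subsection{The Euler form}
The following modules are modelled on the root modules of \cite{BKM,McN}. For a vertex $v$ and a word $w$ of length $l$ containing $v$ exactly $n$ times, put
\[
T_v(w):=\sum_{p=0}^{l}\Big(n-\sum_{r>p}c_{v,w_r}\Big)\,w_1\cdots w_p\,v\,w_{p+1}\cdots w_l .
\]

\begin{Proposition}\label{PLie}
For each word $w$ of weight $\be$ there is a perfect $A$-module $X_w$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\langle X_w,M\rangle=[w]\cdot\ch M$ for all finite dimensional $A$-modules $M$;
\item[{\rm (ii)}] $\ch X_w=T_{w_N}\cdots T_{w_2}(w_1)$;
\item[{\rm (iii)}] $u\cdot\ch X_w=H(u,[w])$ for all Lie elements $u$ of weight $\be$.
\end{enumerate}
\end{Proposition}

\begin{proof}
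(i) Let $\bi$ be the colours of $w$. Put $M(i_1)=k[x_1]$. Inductively, let $M(i_1\cdots i_l)$ be the cokernel of
\[
\mathsf r:M(i_1\cdots i_{l-1})\circ k[x_l]\to k[x_l]\circ M(i_1\cdots i_{l-1}).
\]
The variables $x_1,\dots,x_N$ act on $M(\bi)$ as commuting endomorphisms, and $Z$ acts through symmetric polynomials in them. By \S\ref{SSInt}, $M(\bi)$ is finite over $k[x_1]$.

Since $\mathsf r$ is natural and injective, iterated mapping cones give a finite projective resolution $P$ of $M(\bi)$. It has one summand $R_\al e(\bj)$ for each of the $2^{N-1}$ terms $\pm\bj$ in the expansion of $[\bi]$, and the sign gives the parity of the homological degree. The $x_r$ act on this summand by right multiplication by the correspondingly permuted dots.

Hence $M(\bi)\otimes_{k[z]}K$ is perfect. Let $X_w$ be its direct summand on which each $x_r$ has the value of $w_r$ as generalized eigenvalue. Taking the same generalized eigenspace in the complex $\Hom_{R_\al}(P,M)$ proves (i).

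(ii) Define $Y_w$ in the same way from $M(\bi)\otimes_{k[x_1]}K$, where $x_1$ maps to the value of $w_1$. We claim that $\ch X_w=\ch Y_w$. Let $w'$ be a word of weight $\be$ with colours $\bj$. The values of $w$ and $w'$ define a map $k[x_1,\dots,x_N,y_1,\dots,y_N]\to k[t]$; let $\mathfrak q$ be its kernel. The module $e(\bj)M(\bi)$ has Krull dimension at most one. The coefficient of $w'$ in either character is the length of this module at $\mathfrak q$, multiplied by the inseparable degree of the residue field of $\mathfrak q$ over $k(z)$, respectively over $k(x_1)$. Both degrees are $1$, because $k(t)$ is separable over $k(t^{md_{i_0}})$ and over $k(t^{d_{i_1}})$. This proves the claim.

Let $v=w_N$ have colour $j$ and value $a$. Put $Y=Y_{w_1\cdots w_{N-1}}$ and $S=K[[x-a]]$. Cokernels commute with base change, so $Y_w$ is the cokernel of $\mathsf r:Y\circ S\to S\circ Y$. Both sides are finite free $S$-modules. They decompose according to the generalized eigenvalues of the dots modulo $x-a$.

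Replacing $\psi$ by $\varphi$ in \eqref{EShuffle} gives sublattices $\Lambda\subseteq Y\circ S$ and $\Lambda'\subseteq S\circ Y$, whose summands are stable under the dots. The change from $\psi$ to $\varphi$ is triangular. Its $p$th diagonal term is, up to sign, the product of the $y_r-x$ over the strands of colour $j$ that are crossed. The map $\mathsf r$ sends the $p$th summand of $\Lambda$ to the $p$th summand of $\Lambda'$, by multiplication by $\prod_{r>p,\ i_r\neq j}Q_{i_r,j}(y_r,x)$.

We now take orders of vanishing of determinants. Consider the weight space of a word $w'$ in $Y$, and the word obtained by inserting $v$ after position $p$. Each dimension of that weight space contributes
\begin{align*}
\#\{r>p\mid w'_r=v\}&\quad\text{to the colength of $\Lambda$},\\
\#\{r\leq p\mid w'_r=v\}&\quad\text{to the colength of $\Lambda'$},\\
\#\{r>p\mid w'_r\text{ is adjacent to }v\}&\quad\text{to the colength of $\mathsf r(\Lambda)$ in $\Lambda'$}.
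\end{align*}
Its contribution to the cokernel is the sum of the last two numbers minus the first. This is the coefficient in the definition of $T_v$. So $\ch Y_w=T_v(\ch Y)$, and (ii) follows by induction.

(iii) Let $\partial_v$ and $\partial'_v$ delete one letter $v$ from a word $w'$ in all possible ways. A deletion at position $p$ has coefficient $1$ for $\partial_v$, and coefficient $\sum_{r>p}c_{v,w'_r}$ for $\partial'_v$. On each weight space, the adjoint of $T_v$ is $-\partial'_v$ plus a multiple of $\partial_v$. The derivation $\partial_v$ kills Lie elements of degree at least two.

Now work in the enveloping algebra of the auxiliary Lie algebra without Serre relations \cite[Theorem 1.2]{Kac}. There we have $[f_v,w']=-\partial_v(w')h_v-\partial'_v(w')$. So the adjoint of $T_v$ acts on Lie elements of degree at least two as $\ad f_v$. By (ii), $u\cdot\ch X_w$ is the coefficient of $e_{w_1}$ in $\ad f_{w_2}\cdots\ad f_{w_N}(u)$. By \eqref{EH}, this is $H(u,[w])$.
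\end{proof}

Let $E\subset\mathfrak g$ be the $\Z$-span of the images of the $[w]$ of weight $\be$.

\begin{Corollary}\label{CFrame}
Suppose that $R_\al$ is affine cellular. Then there are homomorphisms $\eps_1,\dots,\eps_s:E\to\Z$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $H(u,u')=\sum_r\eps_r(u)\eps_r(u')$.
\item[{\rm (ii)}] For every finite dimensional $A$-module $M$, the map $u\mapsto u\cdot\ch M$ is defined on $E$ and is a $\Z$-linear combination of the $\eps_r$.
\item[{\rm (iii)}] Suppose that $\zeta\in k^\times$ fixes $\be$ and acts on $\Theta$ with prime order $\ell$, and let $\sigma$ be as in \eqref{ETwist}. Then $\zeta$ permutes the list $\eps_1,\dots,\eps_s$. If $\sigma M\cong M$, $\zeta u=u$ and $\ell\nmid u\cdot\ch M$, then some $\eps_r$ with $\eps_r(u)\neq0$ is $\zeta$-invariant.
\end{enumerate}
\end{Corollary}

\begin{proof}
Put $\eps_r(u)=u\cdot\ch D_r$ on the span of the $[w]$ in the free ring. Propositions~\ref{PSquares} and \ref{PLie} give the identity in (i), and the expansion in (ii). The identity shows that each $\eps_r$ vanishes on elements whose image in $\mathfrak g$ is zero. So all these maps descend to $E$.

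The first claim of (iii) follows from Proposition~\ref{PSquares}(iii) and \eqref{ETwist}. For the second, write $[M]=\sum_Ln_L[\De(L)]$. Then $n_{\sigma L}=n_L$. Collect the terms according to the map that they induce on $E$. This gives $u\cdot\ch M=\sum_\eps n_\eps\eps(u)$, where $\eps$ runs over the distinct non-zero $\eps_r$ and $n_{\zeta\eps}=n_\eps$. The orbits of size $\ell$ contribute multiples of $\ell$, so some invariant $\eps$ has $\eps(u)\neq0$.
\end{proof}

\subsection{Homogeneous modules}
The next lemma adapts the construction of \cite{KR}.

\begin{Lemma}\label{LHom}
Let $C$ be a set of words of weight $\be$ that is closed under swapping consecutive letters not adjacent in $\Theta$. Suppose that $N\geq3$ and that any three consecutive letters of a word in $C$ are distinct. Then there is an $A$-module $M_C$ with $\ch M_C=\sum_{w\in C}w$. If $\zeta$ fixes $\be$ and $C$, then $\sigma M_C\cong M_C$.
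\end{Lemma}

\begin{proof}
For vertices $v,v'$ with colours $i\neq j$ and values $a,a'$, choose a square root $\gamma(v,v')=\gamma(v',v)$ of $Q_{ij}(a,a')$. It vanishes exactly when $v$ and $v'$ are adjacent.

Let $M_C$ be the space of functions $f:C\to K$. The $e(\bi)$ act as the projections given by the colours. If $w$ has colours $i_r$ and values $a_r$, put $(y_rf)(w)=a_rf(w)$ and
\[
(\psi_rf)(w)=
\begin{cases}
(f(w)-f(s_rw))/(a_{r+1}-a_r)&\text{if }i_r=i_{r+1},\\
\gamma(w_r,w_{r+1})f(s_rw)&\text{otherwise}.
\end{cases}
\]
A word outside $C$ occurs here only with coefficient zero.

These are the formulas of the polynomial representation \cite[Proposition 3.12]{R}. The verification of the relations is the same. It uses only that $\gamma(v,v')\gamma(v',v)$ is the relevant value of $Q$, and that the denominators arising from three consecutive letters are invertible. For example, suppose that $i_1=i_3\neq i_2$, and put $\gamma=\gamma(w_1,w_2)$, $\gamma'=\gamma(w_3,w_2)$ and $w'=s_1s_2s_1w$. Then
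\[
(\psi_1\psi_2\psi_1f)(w)=\frac{\gamma^2f(w)-\gamma\gamma'f(w')}{a_3-a_1},\qquad
(\psi_2\psi_1\psi_2f)(w)=\frac{\gamma'^2f(w)-\gamma\gamma'f(w')}{a_3-a_1},
\]
and the difference is as required. The element $z$ acts as $z_0$, so $M_C$ is an $A$-module.

Changing the sign of $\gamma(v,v')$ gives an isomorphic module: multiply $f(w)$ by $-1$ for each pair of positions at which $v$ precedes $v'$. This proves the last claim.
\end{proof}

If $w$ begins with $v_0$, then $w$ is the only word of $[w]$ that begins with $v_0$. So if $w$ and all words of $C$ begin with $v_0$, then
\begin{equation}\label{EDual}
[w]\cdot\ch M_C=\pm1\ \text{ for }w\in C,\qquad [w]\cdot\ch M_C=0\ \text{ for }w\notin C.
\end{equation}

\section{Failure of affine cellularity}\label{SObs}

\subsection{Three obstructions}

\begin{Proposition}\label{PObs}
Suppose that $\tilde\Ga$ has a full subgraph $\Theta$ of one of the following kinds:
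\begin{enumerate}
\item[{\rm (a)}] a diagram of type $D_n^{(1)}$ or $E_n^{(1)}$;
\item[{\rm (b)}] a cycle of length $2n\geq4$, on which some $\zeta\in k^\times$ acts as a reflection fixing two vertices;
\item[{\rm (c)}] the complete bipartite graph $K_{2,3}$, on which some $\zeta\in k^\times$ fixes the two trivalent vertices and permutes the other three cyclically.
\end{enumerate}
Let $\be$ be the null root of $\Theta$ in cases {\rm (a)} and {\rm (b)}, and the sum of the vertices in case {\rm (c)}. Then $R_\al$ is not affine cellular.
\end{Proposition}

\begin{proof}
Suppose that it is. We call the integers $\eps_r(u)$ of Corollary~\ref{CFrame} the \emph{coordinates} of $u\in E$.

In cases (a) and (b), let $v_0=0$ be an extending vertex; in case (b) choose it fixed by $\zeta$. Identify vertices with simple roots of $\mathfrak g$. For a vertex $i\neq0$, let $C_i$ be the set of words $w$ of weight $\be$ such that
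\[
w_1=0,\qquad w_N=i,\qquad (w_1+\dots+w_{r-1}\,|\,w_r)=-1\quad(1<r<N).
\]
These sets underlie the minuscule imaginary modules of \cite{Kl}. The set $C_i$ is non-empty: in the finite root system, the lowest root can be joined to $-i$ through negative roots by adding one simple root at a time.

We check the hypotheses of Lemma~\ref{LHom}. Put $\be_r=w_1+\dots+w_r$ for $w\in C_i$. The letters $w_1,w_2$ are adjacent. So are $w_{N-1},w_N$, because $\be_{N-2}=\be-w_{N-1}-w_N$. Any other swap of non-adjacent letters preserves the defining conditions. For $r<N$ we have $(\be_r|w_r)\geq1$ and $(\be_r|w_{r+1})<0$. Hence $w_{r+1}\neq w_r$. It follows that $(\be_{r+1}|w_r)\geq0$, and so $w_{r+2}\neq w_r$.

Use the loop realization of $\mathfrak g$, with loop variable $T$ \cite[Theorem 7.4]{Kac}. For $w\in C_i$, the partial commutators of $[w]$ are, up to sign, Chevalley basis vectors tensored with $T$. So $[w]$ maps to $\pm h_i\otimes T$. Thus $u_i:=h_i\otimes T$ lies in $E$, and by \eqref{EDual}
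\[
H(u_i,u_j)=c_{ij},\qquad u_i\cdot\ch M_{C_j}=\pm\delta_{ij}.
\]
In particular, each $u_i$ has exactly two non-zero coordinates, both equal to $\pm1$. If $i$ and $j$ are adjacent, then the supports of $u_i$ and $u_j$ share exactly one coordinate.

\vspace{1mm}
\noindent{\em Claim.} If $c_{ij}=0$, then $u_i$ and $u_j$ have disjoint supports.

\noindent{\em Proof of Claim.} Otherwise orthogonality forces the supports to be equal. Then all coordinates of $u_i+u_j$ are even. But $(u_i+u_j)\cdot\ch M_{C_i}=\pm1$, which contradicts Corollary~\ref{CFrame}(ii).

\vspace{1mm}
(a) The finite diagram has a vertex $i$ with three pairwise non-adjacent neighbours. By the Claim, their vectors have disjoint supports. Each of these supports meets that of $u_i$, which has only two elements. This is impossible.

(b) Number the cycle by $\Z/2n$, so that $\zeta$ acts as $i\mapsto-i$. All words of $C_n$ are related by swaps of non-adjacent letters, so they give the same element of $\mathfrak g$. Since $\zeta C_n=C_n$, we get $\zeta u_n=u_n$. Also $\zeta u_{n-1}=\pm u_{n+1}$.

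The two maps $\eps_r$ that are non-zero on $u_n$ are permuted by $\zeta$. By Corollary~\ref{CFrame}(iii), applied to $M_{C_n}$, one of them is invariant; hence both are. One of them is non-zero on $u_{n-1}$, and therefore also on $u_{n+1}$. This contradicts the Claim.

(c) Call the trivalent vertices $a=v_0$ and $b$, and the others $1,2,3$. For $\emptyset\neq S\subseteq\{1,2,3\}$, let $w_S$ list $a$, then $S$, then $b$, then the complement of $S$. Put $u_S=[w_S]\in E$. Then $\zeta u_S=u_{\zeta S}$.

No letter is repeated. So $T_v$ inserts $v$ with coefficient equal to the number of neighbours of $v$ on its right. Hence every word of $\ch X_{w_S}$ ends in $a$. The only word of $[w_{S'}]$ that ends in $a$ is the reverse of $w_{S'}$, and it has coefficient $1$. By Proposition~\ref{PLie}, $H(u_S,u_{S'})$ is the product, over $v\neq a$, of the number of neighbours preceding $v$ in both $w_S$ and $w_{S'}$. That is,
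\[
H(u_S,u_{S'})=|S\cap S'|\,2^{\,3-|S\cup S'|}.
\]
Put $u=u_{123}$, $u'=u_1+u_2+u_3$ and $u''=u_{12}+u_{13}+u_{23}$. Then
\[
H(u,u)=3,\quad H(u,u_{12})=2,\quad H(u'',u'')=18,\quad H(u',u'')=12 .
\]

Exactly three of the $\eps_r$, say $\eps_1,\eps_2,\eps_3$, are non-zero on $u$, and $\zeta$ permutes them. Apply Corollary~\ref{CFrame}(iii) to $M_C$, where $C$ consists of the six words beginning with $a$ and ending with $b$. It shows that one of the three is invariant. As $\zeta$ has order $3$, all three are invariant. So they take values in $3\Z$ on $u'$ and $u''$.

Since $H(u,u_{12})=2$, we have $\sum_{r\leq3}\eps_r(u_{12})^2\geq2$. Hence $\sum_{r\leq3}\eps_r(u'')^2\geq18$, and all other coordinates of $u''$ vanish. Therefore $9$ divides $H(u',u'')=12$, a contradiction.
\end{proof}

In types $D_n^{(1)}$ and $E_n^{(1)}$ all $d_i$ equal $1$, and each component of $\tilde\Ga$ is a copy of $\Ga$. So case (a) proves Main Theorem(ii).

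\subsection{Finding an obstruction}
Main Theorem(iii) follows from Proposition~\ref{PObs} and the next lemma.

\begin{Lemma}
Under the hypotheses of Main Theorem{\rm (iii)}, the graph $\tilde\Ga$ has a full subgraph of kind {\rm (a)}, {\rm (b)} or {\rm (c)}.
\end{Lemma}

\begin{proof}
A connected subgraph $\Ga'\subseteq\Ga$ defines a Cartan matrix with the same $d_i$, by keeping only the corresponding factors in \eqref{EQ}. We claim that the components of its unfurled graph are full subgraphs of $\tilde\Ga$. This is clear if $\Ga$ is a tree. Otherwise, give $(i,b)$ the \emph{height} $b^{1/d_i}\in k^\times\otimes\mathbb Q$. A lift of an edge $h$ changes the height by a fixed non-zero rational power of $\la_h$. By independence, a lift of $h\notin\Ga'$ cannot join two vertices that are connected over $\Ga'$. This proves the claim.

We may thus assume that every proper connected subgraph of $\Ga$ has finite type or type $A_n^{(1)}$. Call an edge between $i$ and $j$ \emph{plain} if $d_i=d_j$.

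If $-a_{ij}\geq4$ for some $i,j$, then a vertex of colour $j$ and four of its neighbours of colour $i$ form $D_4^{(1)}$. So assume that $-a_{ij}\leq3$ for all $i,j$. Then parallel edges are plain.

\vspace{1mm}
\noindent{\em Case 1: $\Ga$ contains a cycle $C$.}
Suppose that $C$ has an edge that is not plain. Then it has two such edges, and its length is at least three. Deleting a suitable edge of $C$ leaves a path with two non-plain edges, contrary to minimality. So $C$ has type $A_n^{(1)}$, and by minimality $\Ga$ consists of $C$ and one further edge $h$.

Suppose that $h$ has an end outside $C$. By independence, $C$ lifts to an infinite path. Attach lifts of $h$ at two vertices of this path that are one period apart. These two vertices have different heights, so we obtain a full subgraph containing some $D_n^{(1)}$.

Otherwise $\Ga$ is a union of three paths with common ends. If one of them had two or more edges, then its first edge and the other two paths would contradict minimality. So $\Ga$ consists of three parallel edges. Now $\tilde\Ga$ is trivalent and bipartite, and by independence it has no cycles of length four. Any edge, together with the four edges that meet it, forms $D_5^{(1)}$.

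\vspace{1mm}
\noindent{\em Case 2: $\Ga$ is a tree.}
Suppose that $(a_{ij},a_{ji})=(-2,-3)$ for some $i,j$. This edge lifts to $K_{2,3}$, and any $\zeta$ with $\zeta^{d_i/3}$ of order $3$ gives (c). So assume that along every edge the larger $d_i$ is $1$, $2$ or $3$ times the smaller. If $i$ and $j$ are adjacent and $d_j\geq d_i$, then each vertex of colour $i$ has exactly one neighbour of colour $j$.

Suppose that there is a path $j_0,\dots,j_l$, $l\geq2$, with
\[
d_{j_0}\geq d_{j_l}>d:=d_{j_1}=\dots=d_{j_{l-1}},
\]
and choose a lift of it. If $d_{j_0}=2d$, take $\zeta$ with $\zeta^d=-1$. The lift and its translate by $\zeta$ form (b). If $d_{j_0}=3d$, take $\zeta$ with $\zeta^d$ of order $3$, and consider the three translates of the lift of $j_0,j_1,j_2$. They form (c) if $d_{j_2}=3d$, and $E_6^{(1)}$ otherwise.

Finally, suppose that there is no such path. Root $\Ga$ at a vertex with $d_i$ maximal. Then $d_i$ weakly decreases away from the root. So each lift of a non-root vertex has exactly one neighbour over its parent, and each component of $\tilde\Ga$ is a finite tree.

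As the type is not finite, there are $m_i\geq0$, not all zero, with $\sum_ja_{ji}m_j\leq0$ for all $i$ \cite[Theorem 4.3]{Kac}. The function $(i,b)\mapsto m_i$ shows that the Cartan matrix of a component is not positive definite. A finite tree that is not a Dynkin diagram contains some $D_n^{(1)}$ or $E_n^{(1)}$.
\end{proof}

\section{Affine cellular structure in type $A_n^{(1)}$}\label{SA}

In finite type $\Ga$ is a tree, so all parameters become equivalent after rescaling the generators \cite[\S3.2.4]{R}. Main Theorem(i) in finite type is therefore the Main Theorem of \cite{KLo}.

Now let $I=\Z/e$ with $e\geq2$. After rescaling the $\psi_re(\bi)$, we may assume that $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$. Here $P_{i,i+1}=v-\la_iu$, and $P_{ij}=1$ for $j\neq i+1$. We treat the $\la_i$ as indeterminates and work over $\cO=\Z[\la_i^{\pm1}\mid i\in I]$. By base change, the following theorem completes the proof of the Main Theorem.

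\begin{Theorem}\label{TA}
The $\cO$-algebra $R_\al$ is graded affine cellular. Its cells are indexed by the multisegments of weight $\al$, and their algebras $B$ are polynomial rings.
\end{Theorem}

The use of layered loadings comes from quiver Schur algebras and weighted KLR algebras \cite{SW,W1,MT1}. Describing the algebra by divisibility conditions is in the spirit of \cite{GKV}.

\subsection{Basic definitions}
Fix $N$ \emph{strands} with colours of total weight $\al$, numbered within each colour. Let $W$ be the group of colour-preserving permutations of the strands, with length function $\ell$. Let $P$ be the polynomial ring over $\cO$ with one variable $y_a$ for each strand. Let $\cH\subset\operatorname{Frac}(P)\rtimes W$ be the nilHecke ring. It is free over $P$ on the Demazure operators $\partial_w$. Each $\partial_w$ is a combination of elements $w'\leq w$, in which the coefficient of $w$ is the inverse of a product of $\ell(w)$ differences $y_a-y_{a'}$.

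An \emph{arrow} is a pair $(a,b)$ of strands of colours $i$ and $i+1$, for some $i$. Its \emph{form} is $y_b-\la_iy_a$. For a set $\sx$ of arrows, let $E_\sx$ be the product of their forms. Put
\[
\cH(\sx',\sx):=\Big\{\sum_wf_ww\in\cH\ \Big|\ E_{\sx'\setminus w\sx}\text{ divides }f_w\text{ for all }w\Big\},
\]
where divisibility is meant after inverting the differences $y_a-y_{a'}$ within each colour. These spaces are closed under composition. We grade $\cH(\sx',\sx)$ by the usual degree, with $\deg y_a=2$, plus $|\sx|-|\sx'|$.

A \emph{loading} is a real-valued function $\xi$ on the strands that is weakly increasing on each colour. Let $\sx(\xi)$ be the set of arrows $(a,b)$ with $\xi(b)>\xi(a)+1$. We call the following morphisms \emph{elementary}:
\begin{itemize}
\item polynomials, in $\cH(\sx,\sx)$;
\item $E_{\sx'\setminus\sx}\in\cH(\sx',\sx)$;
\item $\partial_s\in\cH(\sx(\xi),\sx(\xi))$, where the simple reflection $s$ fixes $\xi$.
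\end{itemize}
Let $*$ be the anti-automorphism of $\operatorname{Frac}(P)\rtimes W$ that fixes $P$ and sends $w$ to $(-1)^{\ell(w)}w^{-1}$. For $a\in\cH(\sx',\sx)$ put $a^\tau=E_\sx a^*E_{\sx'}^{-1}$. The operation $\tau$ is involutive, reverses composition, and takes elementary morphisms to elementary morphisms of the same degree.

A word $\bi$ defines the loading that places the strands at $2,4,\dots,2N$ with colours $\bi$. Call its set of arrows $\sx_{\bi}$.

\begin{Lemma}\label{LDiv}
We have $e(\bi)R_\al e(\bj)=\cH(\sx_{\bi},\sx_{\bj})$ as graded spaces. Under this identification, $\tau$ is the anti-involution fixing the generators.
\end{Lemma}

\begin{proof}
In the faithful polynomial representation \cite[Proposition 3.12]{R}, $\psi_re(\bi)$ acts as a Demazure operator if $i_r=i_{r+1}$. Otherwise it acts as $E_{\sx_{s_r\bi}\setminus\sx_{\bi}}$. These are elementary morphisms of the correct degrees. This gives one inclusion and the claim about $\tau$.

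The standard basis element indexed by $w\in W$ is $\pm E_{\sx_{\bi}\setminus w\sx_{\bj}}\partial_w$ plus terms lower in the Bruhat order. Given an element of $\cH(\sx_{\bi},\sx_{\bj})$, take a maximal $w$ occurring in it. The coefficient of $\partial_w$ is divisible by $E_{\sx_{\bi}\setminus w\sx_{\bj}}$. So we can subtract a multiple of the basis element, and conclude by induction.
\end{proof}

\subsection{Multisegments}
A \emph{segment} is a row of boxes with colours $i,i+1,\dots,i+l-1$. Its boxes lie in \emph{layers} $1,\dots,l$. A \emph{multisegment} $\fm$ is a multiset of segments, here always of total weight $\al$. Label its segments, and give each segment $s$ an indeterminate $t_s$ of degree $2$. Let $B_\fm\subseteq\cO[t_s]$ be the ring of invariants under permutations of equal segments. The first box of $s$ has \emph{value} $t_s$. The box following a box of colour $i$ has $\la_i$ times the value of that box.

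A \emph{tableau} is a colour-preserving bijection $S$ from the boxes to the strands. It \emph{lies in} $\sx$ if it sends each pair of consecutive boxes to an arrow of $\sx$. Write $f(S)$ for the result of substituting the values into $f$.

For $a=\sum f_ww\in\cH(\sx',\sx)$, let $\rho_\fm(a)$ be the matrix with rows indexed by the tableaux in $\sx'$, columns indexed by the tableaux in $\sx$, and $(wS,S)$ entry $f_w(wS)$. If $wS$ lies in $\sx'$ but $S$ does not lie in $\sx$, then $f_w(wS)=0$ by divisibility. Hence $\rho_\fm$ is multiplicative.

If $\xi(a)=\xi(a')$, then $a$ and $a'$ belong to different segments in any tableau lying in $\sx(\xi)$. So for elementary morphisms, the only denominators in $\rho_\fm$ are differences of values in different segments. Thus $\rho_\fm$ can be specialized, on products of elementary morphisms, along any map from $\cO$ to a field.

Let $\xi_\fm$ be the loading that has one strand at $2l$, of the same colour, for each box in layer $l$. Put $\sx_\fm=\sx(\xi_\fm)$. Let $W_\fm$ be the stabilizer of $\xi_\fm$. Let $\partial_\fm$ be the Demazure operator of the longest element of $W_\fm$, and $\ell_\fm$ the length of that element.

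Order the multisegments totally, so that the sum of the layers of all boxes is weakly increasing. A tableau of $\fn$ lying in $\sx_\fm$ sends each box of layer $l$ to a position at least $2l$. Comparing sums of layers shows two things. First,
\begin{equation}\label{EKill}
\text{no tableau of $\fn$ lies in $\sx_\fm$ if $\fn>\fm$.}
\end{equation}
Second, the tableaux of $\fm$ in $\sx_\fm$ are those sending each layer $l$ to position $2l$. They form one $W_\fm$-orbit.

Evaluation at any one of these tableaux gives a map $P^{W_\fm}\to B_\fm$, which is surjective. Indeed, its image contains the coefficients of $\prod(1+t_sT)$, taken over the segments that start at colour $i$ and have length at least $l$. Dividing such products gives the generators of $B_\fm$. Fix a homogeneous $\cO$-linear section $b\mapsto\tilde b$.

\subsection{Cells}
A tableau of $\fm$ in $\sx_{\bi}$ assigns a layer $\kappa(p)$ to each position $p=1,\dots,N$ of the word $\bi$. Call the function $\kappa$ its \emph{layering}. Let $w_\kappa\in W$ be the shortest element carrying the layers of $\xi_\fm$ to $\kappa$.

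The tableaux with layering $\kappa$ are obtained by removing boxes from the ends of the segments, for $p=N,\dots,1$. At step $p$ we choose a remaining segment of length $\kappa(p)$ that ends in colour $i_p$. The number $n_p$ of choices depends only on $\kappa$, and different choices give different values to $y_p$. By induction on $N$ and the Vandermonde determinant, the monomials
\[
y^{\boldsymbol a}=\prod_py_p^{a_p}\qquad(0\leq a_p<n_p)
\]
form a basis of the functions on these tableaux, over the field of rational functions in the $t_s$. This remains true after specializing $\cO$ to any field.

Perturb $\xi_\fm$ slightly and generically. Then move each strand $a$ at constant speed to the position of $w_\kappa(a)$ in the loading of $\bi$. Record $\partial_s$ whenever two strands of the same colour cross, and $E_{\sx'\setminus\sx}$ whenever the set of arrows changes from $\sx$ to $\sx'$. Let $\psi_\kappa\in\cH(\sx_{\bi},\sx_\fm)$ be the product of these elementary morphisms. Any two strands cross at most once, and any arrow changes status at most once. Hence
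\begin{gather*}
\psi_\kappa=\pm E_{\sx_{\bi}\setminus w_\kappa\sx_\fm}\partial_{w_\kappa}+\text{lower terms},\\
\deg\psi_\kappa=|\sx_{\bi}\mathbin\triangle w_\kappa\sx_\fm|-2\ell(w_\kappa).
\end{gather*}

For a triple $\fs=(\bi,\kappa,\boldsymbol a)$, put $\psi_\fs=y^{\boldsymbol a}\psi_\kappa$. For two triples $\fs,\ft$ and $b\in B_\fm$, put
\[
C^b_{\fs\ft}:=\psi_\fs\,\tilde b\,\partial_\fm\,\psi_\ft^\tau .
\]
This element lies in $R_\al$ by Lemma~\ref{LDiv}. We have $(C^b_{\fs\ft})^\tau=C^b_{\ft\fs}$, because $\tilde b$ and $E_{\sx_\fm}$ are $W_\fm$-invariant.

\begin{Lemma}\label{LTri}
If $\fn>\fm$, then $\rho_\fn(C^b_{\fs\ft})=0$. Moreover, there are square matrices $U$ and $U'$ such that
\[
\rho_\fm\Big(\sum_{\fs,\ft}C^{b_{\fs\ft}}_{\fs\ft}\Big)=U\,(b_{\fs\ft})\,U'
\]
for all $b_{\fs\ft}\in B_\fm$. Their determinants remain non-zero after specializing $\cO$ to any field.
\end{Lemma}

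\begin{proof}
The first claim follows from \eqref{EKill}. Up to sign, $\partial_\fm$ is the alternating sum over $W_\fm$ divided by a product $V$ of Vandermonde determinants. Hence $\rho_\fm(\tilde b\partial_\fm)=\pm b\,\mathbf 1\,\eta$, where $\mathbf 1$ is the column of ones and $\eta$ is the row with entries $V(S)^{-1}$. Let $U$ have columns $\pm\rho_\fm(\psi_\fs)\mathbf 1$, and let $U'$ have rows $\eta\rho_\fm(\psi_\ft^\tau)$. Both are square, by the count of tableaux above.

Let $S$ be a tableau with layering $\kappa'$. The entry of $\rho_\fm(\psi_\kappa)\mathbf 1$ at $S$ involves only those $w\leq w_\kappa$ that lie in $w_{\kappa'}W_\fm$. So it vanishes unless $\kappa'=\kappa$ or $\ell(w_{\kappa'})<\ell(w_\kappa)$.

If $\kappa'=\kappa$, the entry is the coefficient of $w_\kappa$ in $\psi_\kappa$, evaluated at $S$. The two loadings order the boxes of each segment in the same way. So every factor of this coefficient involves two different segments, and is non-zero over any field.

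Thus $U$ is block triangular, and its diagonal blocks are the invertible matrices $(y^{\boldsymbol a}(S))$ with non-zero rescalings of the rows. The same argument applies to $U'$.
\end{proof}

\subsection{A dimension formula}
Put $c_\fm(\bi)=\sum q^{\deg\psi_\fs}$, summed over the triples $\fs$ for $\fm$ with first entry $\bi$. The next lemma is an instance of the usual count in the Hall algebra of the cyclic quiver.

\begin{Lemma}\label{LDim}
The graded rank of $e(\bi)R_\al e(\bj)$ is
\[
\frac{1}{(1-q^2)^N}\sum_{w\in W}q^{|\sx_{\bi}\triangle w\sx_{\bj}|-2\ell(w)}
=\sum_\fm q^{-2\ell_\fm}\,(\dim_qB_\fm)\,c_\fm(\bi)\,c_\fm(\bj).
\]
\end{Lemma}

\begin{proof}
The left hand side is given by the basis theorem. Both sides are rational functions of $q$, so it suffices to treat the case where $\sv=q^{-2}$ is a prime power. Let $\nu$ be the length of the longest element of $W$.

Fix an $I$-graded $\mathbb F_\sv$-space of dimension $\al$. We count representations of the cyclic quiver on it, together with two composition series whose factors, from the top, are the vertex simples $\bi$ and $\bj$. We divide by the order of the base change group. Sorting by the relative position of the two flags gives
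\begin{equation}\label{ECount}
\sv^{-\nu}(\sv-1)^{-N}\sum_w\sv^{\ell(w)+|\sx_{\bi}\cap w\sx_{\bj}|}.
\end{equation}
Sorting by isomorphism type gives $\sum_\fm\phi_\fm(\bi)\phi_\fm(\bj)/|\Aut M_\fm|$. Here $M_\fm$ is the nilpotent representation of type $\fm$, and $\phi_\fm(\bi)$ is its number of composition series of type $\bi$.

Choose such a series from the socle upwards. Factoring out a line in the socle shortens one segment. At step $p$, the number of lines that shorten a segment of length $\kappa(p)$ is $\sv^{n'_p}(\sv^{n_p}-1)/(\sv-1)$. Here $n'_p$ is the number of longer remaining segments that end in colour $i_p$. Now
\begin{align*}
n_p+n'_p={}&\#\{r\leq p\mid i_r=i_p,\ \kappa(r)\geq\kappa(p)\}\\
&-\#\{r<p\mid i_r=i_p+1,\ \kappa(r)>\kappa(p)\}.
\end{align*}
Therefore $\sum_p(n_p+n'_p-1)=\ell(w_\kappa)+\ell_\fm-|w_\kappa\sx_\fm\setminus\sx_{\bi}|$. Summing over $\kappa$ gives
\[
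\phi_\fm(\bi)=q^{|\sx_\fm|-|\sx_{\bi}|-2\ell_\fm}\,c_\fm(\bi).
\]

The parabolic subgroup that stabilizes the radical filtration of $M_\fm$ has dimension $N+\nu+\ell_\fm$, and contains $\Aut M_\fm$. The representations that strictly lower this filtration form a space of dimension $|\sx_\fm|$. The orbit of $M_\fm$ in this space is open, since it consists of the representations having exactly this radical filtration. Hence $\dim\End M_\fm=N+\nu+\ell_\fm-|\sx_\fm|$. Also $|\Aut M_\fm|=\sv^{\dim\End M_\fm}/\dim_qB_\fm$.

Multiplying both counts by $q^{|\sx_{\bi}|+|\sx_{\bj}|-2N-2\nu}$ now gives the lemma.
\end{proof}

\subsection{Affine cellular basis}

\begin{proof}[Proof of Theorem~\ref{TA}]
For each $\fm$, let $b$ run over a homogeneous $\cO$-basis of $B_\fm$. The elements $C^b_{\fs\ft}$ remain linearly independent after specializing $\cO$ to any field. Indeed, given a linear relation, apply $\rho_\fm$ for the largest $\fm$ occurring in it, and use Lemma~\ref{LTri}. By Lemma~\ref{LDim}, in each degree their number equals the rank of $R_\al$. So each transition determinant is non-zero modulo every maximal ideal of $\cO$. Thus the $C^b_{\fs\ft}$ form an $\cO$-basis of $R_\al$.

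Let $J'_\fm$ be the span of the basis elements belonging to $\fm$, and put $J_\fm=\bigoplus_{\fn\leq\fm}J'_\fn$. Each $J'_\fm$ is $\tau$-stable. By Lemma~\ref{LTri}, $J_\fm=\bigcap_{\fn>\fm}\ker\rho_\fn$, so $J_\fm$ is an ideal.

Identify the layer belonging to $\fm$ with $\Mat(B_\fm)$ by $\sum C^{b_{\fs\ft}}_{\fs\ft}\mapsto(b_{\fs\ft})$. Then $\tau$ becomes transposition. By Lemma~\ref{LTri}, $a\in R_\al$ acts on the left through the matrix
\[
\rho(a):=U^{-1}\rho_\fm(a)U .
\]
This matrix has entries in $B_\fm$, since it is the result of applying $a$ to the identity matrix. Applying $\tau$ shows that the right action is $x\mapsto x\rho(\tau a)^T$. This is \eqref{ECell}, with the trivial involution on $B_\fm$. All the data are homogeneous if the basis vector of $\De$ indexed by $\fs$ is given degree $\deg\psi_\fs-\ell_\fm$.
\end{proof}

\begin{thebibliography}{KLM}

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. McNamara, Homological properties of finite-type Khovanov-Lauda-Rouquier algebras, {\em Duke Math. J.} {\bf 163} (2014).

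\bibitem[ET]{ET} M. Ehrig and D. Tubbenhauer, Algebraic properties of zigzag algebras, {\em Comm. Algebra} {\bf 48} (2020).

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, {\em Adv. Math.} {\bf 128} (1997).

\bibitem[GL]{GL} J. Graham and G. Lehrer, Cellular algebras, {\em Invent. Math.} {\bf 123} (1996).

\bibitem[Ka]{Kac} V. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, {\em Invent. Math.} {\bf 211} (2018); arXiv:1304.0323.

\bibitem[KL1]{KL1} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, {\em Represent. Theory} {\bf 13} (2009).

\bibitem[KL2]{KL2} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups II, {\em Trans. Amer. Math. Soc.} {\bf 363} (2011).

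\bibitem[Kl]{Kl} A. Kleshchev, Cuspidal systems for affine Khovanov-Lauda-Rouquier algebras, {\em Math. Z.} {\bf 276} (2014).

\bibitem[KLo]{KLo} A. Kleshchev and J. Loubert, Affine cellularity of Khovanov-Lauda-Rouquier algebras of finite types, arXiv:1310.4467.

\bibitem[KLM]{KLM} A. Kleshchev, J. Loubert and V. Miemietz, Affine cellularity of Khovanov-Lauda-Rouquier algebras in type A, arXiv:1210.6542.

\bibitem[KM]{KM} A. Kleshchev and R. Muth, Affine zigzag algebras and imaginary strata for KLR algebras, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019).

\bibitem[KR]{KR} A. Kleshchev and A. Ram, Homogeneous representations of Khovanov-Lauda algebras, {\em J. Eur. Math. Soc.} {\bf 12} (2010).

\bibitem[KX]{KX} S. Koenig and C. Xi, Affine cellular algebras, {\em Adv. Math.} {\bf 229} (2012).

\bibitem[MM]{MM} R. Maksimau and A. Minets, Stratifying quiver Schur algebras via ersatz parity sheaves, arXiv:2504.17430.

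\bibitem[MT1]{MT1} A. Mathas and D. Tubbenhauer, Cellularity and subdivision of KLR and weighted KLRW algebras, arXiv:2111.12949.

\bibitem[MT2]{MT2} A. Mathas and D. Tubbenhauer, Cellularity for weighted KLRW algebras of types $B$, $A^{(2)}$, $D^{(2)}$, arXiv:2201.01998.

\bibitem[MT3]{MT3} A. Mathas and D. Tubbenhauer, Cellularity of KLR and weighted KLRW algebras via crystals, arXiv:2309.13867.

\bibitem[Mc]{McN} P. McNamara, Representations of Khovanov-Lauda-Rouquier algebras III: symmetric affine type, {\em Math. Z.} {\bf 287} (2017).

\bibitem[R]{R} R. Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem[SW]{SW} C. Stroppel and B. Webster, Quiver Schur algebras and $q$-Fock space, arXiv:1110.1115.

\bibitem[W1]{W1} B. Webster, Weighted Khovanov-Lauda-Rouquier algebras, {\em Doc. Math.} {\bf 24} (2019).

\bibitem[W2]{W2} B. Webster, Unfurling Khovanov-Lauda-Rouquier algebras, arXiv:1603.06311.

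\end{thebibliography}

\end{document}
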